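\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Wh}{\mathrm{Wh}}

\begin{document}

\begin{abstract}
We prove a 4-dimensional form of Laudenbach's theorem that homotopic 2-spheres in a 3-manifold are isotopic. If $X$ is a compact spin 4-manifold and $\pi_1(X)$ has no element of order two, then homotopic smooth 3-spheres in $X$ are smoothly concordant, and become smoothly isotopic after connected sums with $S^2\times S^2$. The hypothesis on $\pi_1(X)$ is necessary. The spin hypothesis can be dropped outside of one explicit case, in which a homotopy class contains finitely many concordance classes. In particular, we obtain a complete invariant, up to concordance or stable isotopy, for the splitting spheres of any 2-component unlink of orientable surfaces in $S^4$.
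\end{abstract}

\title[Homotopic 3-spheres in 4-manifolds]{A Laudenbach theorem for 3-spheres in 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the uniqueness of 3-spheres in 4-manifolds. Manifolds, embeddings and isotopies are smooth unless we say otherwise. Throughout, $X$ is a compact, connected, oriented 4-manifold, possibly with boundary, and $\pi=\pi_1(X)$.

\begin{definition}
Let $S$ and $S'$ be 3-spheres embedded in the interior of $X$. They are \emph{homotopic} if they have parametrizations that are homotopic as maps $S^3\to X$. They are \emph{concordant} if $S\times 0$ and $S'\times 1$ cobound a properly embedded $S^3\times I$ in $X\times I$. They are \emph{stably isotopic} if they can be made equal by finitely many moves of two kinds: isotoping $S'$, and summing the ambient manifold with $S^2\times S^2$ at a ball disjoint from both spheres.
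\end{definition}

One dimension lower, homotopy implies isotopy: this is Laudenbach's theorem \cite{L}, given the Poincar\'e conjecture. In dimension four it does not. Budney--Gabai \cite{BG} found infinitely many homotopic, non-isotopic 3-spheres in $S^1\times S^3$, and Iida--Konno--Mukherjee--Taniguchi \cite{IKMT} found 3-spheres that are topologically but not smoothly isotopic.

Splitting spheres for links are also far from unique. Let $L_{m,n}\subset S^4$ be the unlink of two orientable surfaces of genera $m$ and $n$; a \emph{splitting sphere} is a 3-sphere separating its components. Hughes--Kim--Miller \cite{HKM} found two non-isotopic splitting spheres when $m\ge4$. Tatsuoka \cite{T} found infinitely many when $m=n=0$, and Kim--Nahm--Tatsuoka \cite{KNT} found infinitely many in the remaining cases.

We show what survives of Laudenbach's theorem. The \emph{sides} of $S$ are the one or two components of $X$ cut open along $S$. Call a side \emph{even} if its universal cover is spin, and \emph{odd} otherwise. Call $S$ \emph{exceptional} if it has one odd side and one even side $Z_0$, and $H_1(Z_0;\Z/2)\ne0$.

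\begin{theorem}\label{thm:main}
Suppose that $\pi$ has no element of order two, and let $S,S'$ be 3-spheres in $X$. If $S$ is not exceptional, then the following are equivalent:
\begin{itemize}
\item $S$ and $S'$ are homotopic;
\item $S$ and $S'$ are concordant;
\item $S$ and $S'$ are stably isotopic.
\end{itemize}
If $S$ is exceptional with even side $Z_0$, then the spheres homotopic to $S$ fall into at most $|H_1(Z_0;\Z/2)|$ classes under concordance or stable isotopy.
\end{theorem}

\begin{remark}
A nonseparating sphere is never exceptional. Neither is a sphere in a spin or simply connected manifold. The group $\pi$ need not be good in the sense of Freedman.
\end{remark}

One of the equivalences holds with no hypotheses, and the other needs both of them.

\begin{theorem}\label{thm:stable}
For every $X$, two 3-spheres in $X$ are concordant if and only if they are stably isotopic.
\end{theorem}

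\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Every finitely presented group with an element of order two is the fundamental group of a compact spin 4-manifold containing two homotopic, non-concordant 3-spheres. If the group has infinitely many elements of order two, there are infinitely many such spheres.
\item[(b)] The exceptional sphere in $(\CP^2\#\overline{\CP}{}^2)\,\#\,(K3\#(S^1\times S^3))$ that separates the two bracketed summands is homotopic to a sphere to which it is not concordant.
\end{enumerate}
\end{theorem}

Link exteriors in $S^4$ are spin, so Theorem~\ref{thm:main} applies to every split surface-link whose group has no element of order two. For unlinks the homotopy class is easy to describe. Let $X$ be the exterior of $L_{m,n}$. Fix components $\partial_1,\partial_2$ of the boundary of the universal cover $\wt X$, one over each component of $\partial X$. The lifts of a splitting sphere $S$ cut $\wt X$ into pieces. Let $A_i(S)\subset H_2(\wt X)=\pi_2(X)$ be the second homology of the piece containing $\partial_i$.

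\begin{corollary}\label{cor:unlink}
Two splitting spheres $S,S'$ for $L_{m,n}$ are concordant, or equivalently stably isotopic, in the link exterior if and only if $A_i(S)=A_i(S')$ for $i=1,2$. In particular, all splitting spheres for the unlink of two 2-spheres are concordant and stably isotopic.
\end{corollary}

\begin{remark}
The two spheres of \cite{HKM} bound 4-balls in opposite hemispheres of $S^5$, in the complement of a non-split link. An isotopy between them would produce a splitting 4-sphere, and so would a concordance. By Theorem~\ref{thm:main} these spheres are not even homotopic, and the subgroups $A_i$ distinguish them. Tatsuoka's spheres, on the other hand, are all stably isotopic.
\end{remark}

The closest earlier result is the uniqueness theorem for connected sum decompositions of Freedman--Quinn \cite[Theorem 10.3]{FQ}, as corrected by Stong \cite{St}. It is topological, and one summand is required to be closed and simply connected. Elements of order two and an obstruction in $H_1(-;\Z/2)$ both appear there already. Uniqueness of summands has also been studied up to stable diffeomorphism by Kreck--L\"uck--Teichner \cite{KLT} and up to topological $h$-cobordism by Khan \cite{Kh}. Stable isotopy of nonseparating spheres in $S^1\times S^3$, and of spheres in $S^4$, follows from work of Gabai \cite{G}.

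Our proof of Theorem~\ref{thm:stable} rests on pseudo-isotopy theorems of Gabai and Singh. The surgery step in Theorem~\ref{thm:main} is, as in \cite{Kh}, an application of Cappell's splitting theory \cite{C1,C2}. To begin the surgery, however, one needs homotopy equivalences between the sides of $S'$ and the sides of $S$ whose union is homotopic to the identity of $X$. A homotopy of spheres may sweep across all of $X$, so it does not visibly provide any map between the sides. Constructing these equivalences is the main work of the paper. There are obstructions in dimensions two, three and four. The first vanishes by Poincar\'e duality, and the second because $\pi$ has no element of order two. The third vanishes, for non-exceptional spheres, by a calculation with Whitehead products and Rokhlin's theorem.

We do not obtain a classification when $\pi$ has elements of order two.

\begin{question}
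For arbitrary $\pi$, which elements of the obstruction groups $H_1(G;\pi_3(\wt X,Y))$ of Section~\ref{sec:split}, and of Cappell's $\mathrm{UNil}$ group, are realized by homotopic 3-spheres in $X$?
\end{question}

\subsection*{Organization}
Section~\ref{sec:chambers} studies the pieces into which a 3-sphere cuts the universal cover. In Section~\ref{sec:split} we build homotopy equivalences between the sides of homotopic spheres, and in Section~\ref{sec:conc} we turn them into concordances. Theorems~\ref{thm:stable} and~\ref{thm:main} are proved in Section~\ref{sec:stable}, and Corollary~\ref{cor:unlink} and Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}.

\section{Chambers and half-spaces}\label{sec:chambers}

Let $S\subset X$ be a 3-sphere with sides $Z_v$, and write $G_v=\pi_1(Z_v)$. Then $\pi=G_1*G_2$ if $S$ separates, and $\pi=G_1*\Z$ otherwise.

The lifts of $S$ cut $\wt X$ into copies of the universal covers of the sides, which we call \emph{chambers}. The chambers are the vertices of a tree whose edges are the lifts of $S$, and $\pi$ acts freely and transitively on the edges. A single lift cuts $\wt X$ into two \emph{half-spaces}. We take chambers and half-spaces to be closed subsets. They are simply connected, and by Mayer--Vietoris
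\[
\pi_2(X)=H_2(\wt X)=\bigoplus_{\text{chambers }Y}H_2(Y).
\]
The second homology of a connected union of chambers is the corresponding partial sum. For a half-space $D$, let $P_D$ be the resulting projection of $H_2(\wt X)$ onto $H_2(D)$.

\begin{definition}
A connected union of chambers is \emph{large} if it is noncompact, or meets $\partial\wt X$, or has nonzero $H_2$. The sphere $S$ is \emph{nondegenerate} if every chamber is large, and \emph{degenerate} otherwise.
\end{definition}

For a connected union of chambers $N$, let $N^+$ be the result of capping off the lifts of $S$ in $\partial N$ with 4-balls. Then
\begin{equation}\label{eq:hur}
\text{the Hurewicz map $\pi_4(N^+)\to H_4(N^+)$ is zero when $N$ is large.}
\end{equation}
Indeed, either $H_4(N^+)=0$, or $N^+$ is closed and has a nonzero cup product of 2-dimensional classes.

If a chamber $Y$ is not large, then $Y^+$ is a homotopy 4-sphere. The stabilizer of $Y$ acts freely on $Y^+$ and preserves orientation, so it is trivial by the Lefschetz theorem. Thus $S$ is degenerate exactly in the following two cases:
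\begin{enumerate}
\item[(D1)] $S$ bounds a compact contractible submanifold of $X$;
\item[(D2)] $S$ is nonseparating, $X$ is closed, $\pi=\Z$ and $\pi_2(X)=0$.
\end{enumerate}

We write $[\ ,\ ]$ for the Whitehead product and $\eta$ for the Hopf map and its suspension.

\begin{lemma}\label{lem:pi3}
Let $S$ be nondegenerate, and let $Y$ be a chamber with stabilizer $G$.
\begin{enumerate}
\item[(a)] The map $\pi_3(Y)\to\pi_3(\wt X)$ is injective, and $S$ is not null-homotopic.
\item[(b)] If $G$ has no element of order two, then $H_1(G;\pi_3(\wt X,Y))=0$.
\item[(c)] The group $\pi_3(\wt X)$ is generated by classes lying in chambers and by products $[a,b]$, where $a,b\in\pi_2(\wt X)$ lie in distinct chambers.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{S_e\}$ be the lifts of $S$ in $\partial Y$, and let $D_e$ be the half-space beyond $S_e$. Attach a 4-ball to $\wt X$ along each $S_e$ to get a space $K$. Then $K$ is the union of $Y^+$ and the $D_e^+$ along these balls. So $K$ retracts to $Y^+$, and $K\simeq Y^+\vee\bigvee_eD_e^+$.

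By \eqref{eq:hur}, the Hurewicz map $\pi_4(K)\to H_4(K)$ is zero. Hence $\pi_4(K)\to\pi_4(K,\wt X)=\bigoplus_e\Z$ is zero, and the classes $[S_e]$ are linearly independent in $\pi_3(\wt X)$. An element of $\pi_3(Y)$ that dies in $\wt X$ also dies in the retract $Y^+$, so it is a combination of the $[S_e]$. This proves (a).

For simply connected spaces $U_i$, the group $\pi_3(\bigvee U_i)$ is the direct sum of the groups $\pi_3(U_i)$ and, for each unordered pair $\{i,j\}$, a copy of $\pi_2(U_i)\otimes\pi_2(U_j)$ embedded by the Whitehead product. Since $\pi_2(Y)\to\pi_2(\wt X)$ is injective, $\pi_3(\wt X,Y)$ is the cokernel of $\pi_3(Y)\to\pi_3(\wt X)$. This is also the cokernel of $\pi_3(Y^+)\to\pi_3(K)$, so
\[
\pi_3(\wt X,Y)=\bigoplus_e\Big(\pi_3(D_e^+)\oplus\big(\pi_2(Y)\otimes\pi_2(D_e)\big)\Big)\oplus\bigoplus_{\{e,f\}}\pi_2(D_e)\otimes\pi_2(D_f).
\]
The group $G$ permutes the indices $e$ freely. A nontrivial element preserving a pair $\{e,f\}$ swaps $e$ and $f$, and so has order two. If there is no such element, then the module is induced from the trivial group, and (b) follows from Shapiro's lemma.

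For (c), attach balls along all lifts of $S$. The result is homotopy equivalent to the wedge of all the capped chambers, and the same formula applies.
\end{proof}

\begin{lemma}\label{lem:pi4}
If $S$ is nondegenerate, then $\pi_4(\wt X)$ is generated by the classes $\beta\eta$ and $[a,\beta]$, where $a\in\pi_2(\wt X)$ and $\beta\in\pi_3(\wt X)$.
\end{lemma}

\begin{proof}
Let $N$ be the interior of $\wt X$ with one point removed. By \eqref{eq:hur} and the relative Hurewicz theorem, $\pi_4(N)\to\pi_4(\wt X)$ is onto. The open manifold $N$ has the homotopy type of a 3-complex, so $H_3(N)$ is free.

Next, $H_2(N)$ is torsion-free. As $N$ is simply connected, a compactly supported mod $p$ 1-cocycle is the coboundary of a 0-cochain, and lifting the values of this cochain to $\{0,\dots,p-1\}$ gives a compactly supported integral lift of the cocycle. By duality $H_3(N)\to H_3(N;\Z/p)$ is onto, so $H_2(N)$ has no $p$-torsion.

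Thus $H_2(N)$ is an increasing union of finitely generated free abelian groups. Since $\pi_3(N)\to H_3(N)$ is onto, Whitehead's theorem shows that $N$ is homotopy equivalent to the wedge of some 3-spheres with a mapping telescope of finite wedges of 2-spheres. Every class in $\pi_4(N)$ therefore comes from a finite wedge of 2-spheres and 3-spheres, where the statement follows from Hilton's theorem \cite{H}.
\end{proof}

Now let $S'$ be homotopic to $S$, and orient both spheres using homotopic parametrizations. By homotopy extension there is a map $\varphi\colon X\to X$, homotopic to the identity rel $\partial X$, that restricts to an orientation-preserving diffeomorphism $S'\to S$. Lifting the homotopy gives a map $\wt\varphi$ that commutes with $\pi$ and is properly homotopic to the identity. It matches the lifts of $S'$ with those of $S$. We match each half-space $D'$ of $S'$ with a half-space $D$ of $S$ by requiring boundary orientations to agree.

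\begin{lemma}\label{lem:tree}
If $S$ is nondegenerate, then so is $S'$. In this case there is a $\pi$-equivariant bijection $Y'\mapsto Y$ from the chambers of $S'$ to those of $S$ such that:
\begin{itemize}
\item $\wt\varphi$ restricts to an orientation-preserving diffeomorphism $\partial Y'\to\partial Y$;
\item $H_2(Y')=H_2(Y)$ as subgroups of $H_2(\wt X)$;
\item $\wt\varphi|_{Y'}$ has local degree zero at all interior points of $\wt X$ outside $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
If $S'$ satisfied (D1), then $S$ would be null-homotopic, contrary to Lemma~\ref{lem:pi3}(a). If $S'$ satisfied (D2), then so would $S$. Hence $S'$ is nondegenerate.

Let $D',D$ be matched half-spaces, bounded by lifts $\wt S',\wt S$. Comparing boundaries, we find an integer $k$ with
\[
\wt\varphi_*[D']=[D]+k[\wt X]
\]
in the locally finite homology group $H_4^{lf}(\wt X,\wt S\cup\partial\wt X)$. We claim that $k=0$. Passing to the complementary half-spaces changes the sign of $k$, so we may assume $k\ge0$.

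The track of $\wt S'$ under the homotopy is a compact set $C$, which we may take to lie in the interior. Computing local degrees gives an equality of indicator functions
\begin{equation}\label{eq:ind}
1_{D'}=1_D+k\quad\text{outside } C.
\end{equation}
Duality identifies $H_2(\wt X)$ with $H^2_c(\wt X,\partial\wt X)$, which equals $H^2_c(\wt X,\wt S\cup\partial\wt X)$ because $H^1(S^3)=H^2(S^3)=0$. Under this identification, cap product with $[D]$ is $P_D$, and similarly for $D'$. The map $\wt\varphi$ acts as the identity on $H_2(\wt X)$ and on $H^2_c(\wt X,\partial\wt X)$. So naturality of the cap product gives
\begin{equation}\label{eq:proj}
P_{D'}=P_D+k\cdot\id.
\end{equation}
If $k>0$, then $D\subset C$ by \eqref{eq:ind}. Since $D$ is large, the free abelian group $H_2(D)$ is nonzero. By \eqref{eq:proj} the idempotent $P_{D'}$ acts on it as multiplication by $k+1$, which is impossible. So $k=0$. Thus $D$ and $D'$ agree outside a compact subset of the interior, and $H_2(D)=H_2(D')$.

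As all chambers are large, two half-spaces $D,E$ of $S$ share no chamber exactly when $D\cap E$ is compact and disjoint from $\partial\wt X$, and $H_2(D)\cap H_2(E)=0$. The same criterion holds for $S'$. Therefore the matching of half-spaces preserves inclusions as well as complements. A tree is determined by its half-spaces with these two relations, so the matching comes from an equivariant isomorphism of trees.

Write this isomorphism as $Y'\mapsto Y$. Each chamber is the intersection of the half-spaces containing it, so $Y'$ and $Y$ have the same $H_2$ and contain the same components of $\partial\wt X$. This gives the first two statements. For the third, let $D_e'$ be the half-spaces adjacent to $Y'$ and not containing it. Then
\[
\wt\varphi_*[Y']=\wt\varphi_*\Big([\wt X]-\sum_e[D_e']\Big)=[\wt X]-\sum_e[D_e]=[Y].\qedhere
\]
\end{proof}

\section{Split equivalences}\label{sec:split}

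\begin{definition}
A \emph{split equivalence} $h\colon(X,S')\to(X,S)$ is a map $X\to X$ that is the identity on $\partial X$, satisfies $h^{-1}(S)=S'$, and is an orientation-preserving diffeomorphism from a neighborhood of $S'$ to a neighborhood of $S$. We also require that it take each side of $S'$ to the corresponding side of $S$ by a homotopy equivalence.
\end{definition}

From now on, homotopies of maps $X\to X$ are rel $\partial X$. A split equivalence has a split homotopy inverse, obtained by inverting the map on each side rel boundary.

Let $f\colon X\to X$ induce the identity on $\pi$, and let $\alpha\in\pi_4(X)$. We write $f+\alpha$ for the map obtained from $f$ by pinching a 4-sphere off a small ball and mapping it by $\alpha$. Since $X$ is oriented and the ball can be slid around any loop, this defines an action of the coinvariants $H_0(\pi;\pi_4(X))$ on homotopy classes of such maps. Two maps that agree outside finitely many disjoint balls lie in the same orbit.

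\begin{proposition}\label{prop:compress}
Suppose that $\pi$ has no element of order two, that $S$ is nondegenerate, and that $S'$ is homotopic to $S$. Then there is a split equivalence $h\colon(X,S')\to(X,S)$ homotopic to $\id+\alpha$ for some $\alpha\in\pi_4(X)$.
\end{proposition}

\begin{proof}
Let $Y',Y$ be corresponding chambers as in Lemma~\ref{lem:tree}, with common stabilizer $G$. The sides $Z'=Y'/G$ and $Z=Y/G$ are submanifolds of $X_G=\wt X/G$. The map $\wt\varphi$ descends to
\[
\psi\colon(Z',\partial Z')\to(X_G,Z),
\]
and as a map to $X_G$ this is homotopic to the inclusion. All three spaces have fundamental group $G$. The obstructions to deforming $\psi$ into $Z$ rel $\partial Z'$ lie in
\[
H^k(Z',\partial Z';\pi_k(\wt X,Y))\cong H_{4-k}(Z';\pi_k(\wt X,Y)),\qquad k=2,3,4.
\]

Put $M=\pi_2(\wt X,Y)=H_2(\wt X,Y)$. The first obstruction is $\psi^*u$, where $u\in H^2(X_G,Z;M)$ corresponds to the identity of $M$. The group $H_4(X_G,Z)$ is detected by local degrees at points outside $Z$, so $\psi_*[Z']=0$ in this group by Lemma~\ref{lem:tree}. Hence
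\[
\psi_*(\psi^*u\cap[Z'])=u\cap\psi_*[Z']=0\in H_2(X_G;M).
\]
The space $X_G$ is obtained from $Z'$ by attaching simply connected pieces along 3-spheres, so $H_2(Z';M)\to H_2(X_G;M)$ is injective. Thus $\psi^*u=0$.

The second obstruction lies in $H_1(Z';\pi_3(\wt X,Y))=H_1(G;\pi_3(\wt X,Y))$, which is zero by Lemma~\ref{lem:pi3}(b).

After a homotopy rel boundary, then, $\psi$ maps the complement of finitely many open 4-balls into $Z$. Its restriction to the boundary of each ball is null-homotopic in $X_G$, and hence in $Z$ by Lemma~\ref{lem:pi3}(a). Redefine $\psi$ on the balls to obtain a map $Z'\to Z$. This map is an orientation-preserving diffeomorphism on the boundary, so it has degree one. It is an isomorphism on $\pi_1$, and on $\pi_2$ it is the identity of $H_2(Y')=H_2(Y)$. By Poincar\'e duality it is a homotopy equivalence.

Do this for each side, arranging that the maps are products on collars and send interiors to interiors. Their union is a split equivalence. Up to homotopy it differs from $\varphi\simeq\id$ only on the balls.
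\end{proof}

It remains to remove $\alpha$. The next two lemmas use the same ingredients as the study of pinch maps of simply connected 4-manifolds by Cochran--Habegger \cite{CH}. Let $w\colon\pi_2(X)\to\Z/2$ be evaluation of $w_2(X)$.

\begin{lemma}\label{lem:relation}
For all $a\in\pi_2(X)$ and $\beta\in\pi_3(X)$, the map $\id+\big([a,\beta]+w(a)\beta\eta\big)$ is homotopic to $\id$.
\end{lemma}

\begin{proof}
Represent $a$ by an embedded 2-sphere in the interior of $X\times I$, with tubular neighborhood $N$. Deform the projection $X\times I\to X$ rel boundary so that on $N$ it factors as $N\to S^2\xrightarrow{a}X$. Collapsing the boundary of each fiber of $N$ to a point gives an $S^3$-bundle over $S^2$ with a section, which is trivial exactly when $w(a)=0$. By \cite{JW}, its total space is obtained from the wedge $S^2\vee S^3$ of the section and a fiber by attaching a 5-cell along $\pm[\iota_2,\iota_3]+w(a)\iota_3\eta$.

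The map $(a,\beta)\colon S^2\vee S^3\to X$ therefore extends over the complement of an open 5-ball $B$ in this total space. Use the extension to redefine the projection on $N\setminus B$. We obtain a map $(X\times I)\setminus B\to X$ that is the projection on $\partial(X\times I)$ and represents $\pm([a,\beta]+w(a)\beta\eta)$ on $\partial B$. Tubing $\partial B$ to one end of $X\times I$ gives the required homotopy.
\end{proof}

Let $Q$ be the quotient of $H_0(\pi;\pi_4(X))$ by the classes lying in chambers of $S$ and the classes $[a,\beta]+w(a)\beta\eta$. Adding a class that lies in a chamber to a split equivalence gives another split equivalence, since the change can be made inside one side. Together with Lemma~\ref{lem:relation}, this shows that
\begin{equation}\label{eq:Q}
\text{in Proposition~\ref{prop:compress}, $\alpha$ may be replaced by any class with the same image in $Q$.}
\end{equation}

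\begin{lemma}\label{lem:Q}
Let $S$ be nondegenerate.
\begin{enumerate}
\item[(a)] If every side is even, then $Q=0$.
\item[(b)] If every side is odd, then $Q$ has order at most two. It is generated by $[a,b]\eta$, where $a,b$ lie in adjacent chambers and $w(a)=w(b)=1$.
\item[(c)] If there is one odd side and one even side $Z_0$, then $Q$ is a quotient of $H_1(Z_0;\Z/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\langle a,b\rangle\in Q$ for the class of $[a,b]\eta$. Composition with $\eta$ is a homomorphism $\pi_3\to\pi_4$ whose image is killed by two, so this pairing is bilinear, symmetric and killed by two. By Lemmas~\ref{lem:pi4} and~\ref{lem:pi3}(c), $Q$ is generated by the $\langle a,b\rangle$ with $a$ and $b$ each lying in a chamber.

The Barcus--Barratt formula \cite{BB} states that $[a\eta,b]=[a,b]\eta\pm[[a,b],a]$ for all $a,b\in\pi_2$. In $Q$ this reads $w(b)\,a\eta^2=(1+w(a))\langle a,b\rangle$. Hence
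\begin{equation}\label{eq:BB}
\langle a,b\rangle=w(b)\,a\eta^2\quad\text{whenever } w(a)=0.
\end{equation}
If $a$ also lies in a chamber, the right side is zero in $Q$. For each chamber $Y$ covering an odd side, choose $a_Y\in\pi_2(Y)$ with $w(a_Y)=1$. It follows that the elements $q(Y_1,Y_2)=\langle a_{Y_1},a_{Y_2}\rangle$ generate $Q$ and do not depend on the choices. They satisfy $q(Y,Y)=0$ and $q(gY_1,gY_2)=q(Y_1,Y_2)$ for $g\in\pi$. This proves (a).

Apply \eqref{eq:BB} to $a=a_{Y_1}+a_{Y_2}$ and $b=a_{Y_3}$. Since $(a_{Y_1}+a_{Y_2})\eta=a_{Y_1}\eta+a_{Y_2}\eta+[a_{Y_1},a_{Y_2}]$, we get
\[
q(Y_1,Y_3)+q(Y_2,Y_3)=q(Y_1,Y_2).
\]
In case (b), each generator is therefore a sum of values of $q$ on edges of the tree, and all edges are equivalent under $\pi$. In case (c), fix a chamber $Y$ covering the odd side. Then $g\mapsto q(Y,gY)$ is a surjective homomorphism $\pi\to Q$ that kills the stabilizer of $Y$. So it factors through $H_1(Z_0;\Z/2)$.
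\end{proof}

\section{Constructing concordances}\label{sec:conc}

We begin with a signature calculation, which will be used both to rule out the generator in Lemma~\ref{lem:Q}(b) and to start the surgery.

\begin{lemma}\label{lem:sign}
Let $h\colon(X,S')\to(X,S)$ be a split equivalence. Let $B$ be either empty or a small open 5-ball in the interior of $X\times I$, away from $S\times I$. Suppose $J\colon(X\times I)\setminus B\to X$ is transverse to $S$, is the projection on $X\times0\cup\partial X\times I$, and is $h$ on $X\times1$. Then $V=J^{-1}(S)$ has signature zero.
\end{lemma}

\begin{proof}
Suppose $S$ separates. Let $U$ be a side of $S$ and $U'=h^{-1}(U)$. The boundary of $J^{-1}(U)$ is a union, along closed 3-manifolds, of $V$, $U$, $U'$, a product, and a submanifold of the 4-sphere $\partial B$. The last two have signature zero. By Novikov additivity,
\begin{equation}\label{eq:sign}
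\sigma(V)=\pm\big(\sigma(U)-\sigma(U')\big).
\end{equation}
This is zero because $h\colon U'\to U$ is a homotopy equivalence of degree one.

Suppose $S$ does not separate. Let $\wh X$ be the infinite cyclic cover dual to $S$, so each lift of $S$ or $S'$ has a left and a right. Lift $J$ to a map $\wh J$ that is the identity on $\wh X\times0$, and let $\wh h$ be its restriction to $\wh X\times 1$. Fix a lift $\wh S$ of $S$. Then $\wh J^{-1}(\wh S)$ is a copy of $V$, and $\wh S'=\wh h^{-1}(\wh S)$ is a lift of $S'$.

Choose another lift $\wh S_\infty$ of $S$ far to the right. Let $U$ be the region between $\wh S$ and $\wh S_\infty$, and let $U'$ be the region between $\wh S'$ and $\wh S_\infty$. The points to the left of $\wh S_\infty\times I$ that $\wh J$ sends to the right of $\wh S$ form a compact 5-manifold, and its boundary again gives \eqref{eq:sign}.

Each of $\wh S$ and $\wh S'$ splits $H_2(\wh X)$ into a left and a right summand. The map $\wh h$ carries left to left and right to right, and it is the identity on $H_2(\wh X)$. So the two splittings agree. Intersecting the right summand with the left summand of $\wh S_\infty$, we find that $H_2(U)=H_2(U')$ inside $H_2(\wh X)$. Hence $\sigma(U)=\sigma(U')$.
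\end{proof}

\begin{lemma}\label{lem:rokhlin}
Let $a,b\in\pi_2(X)$ lie in adjacent chambers of $S$, with $w(a)=w(b)=1$. Then no split equivalence $(X,S')\to(X,S)$ is homotopic to $\id+[a,b]\eta$.
\end{lemma}

\begin{proof}
Otherwise there is a map $J$ as in Lemma~\ref{lem:sign} whose restriction to $\partial B=S^4$ is any chosen representative $\alpha$ of $[a,b]\eta$. We choose one as follows.

Represent $a$ and $b$ by spheres disjoint from $S$, joined by an arc that crosses $S$ once. Write
\[
S^3=(S^1\times D^2)\cup(T^2\times I)\cup(D^2\times S^1).
\]
Then $[a,b]$ is represented by the map $\omega$ that sends the disk factors of the two solid tori to $a$ and $b$, and sends the factor $I$ to the arc. So $\omega^{-1}(S)$ is a standard torus $T^2$. Represent $\eta\colon S^4\to S^3$ by the Pontryagin--Thom collapse for a nontrivially framed circle, with the point at infinity off $T^2$. For $\alpha=\omega\eta$ we have $\alpha^{-1}(S)=S^1\times T^2=T^3$, and $\alpha$ is constant on this torus. The spin structure that $T^3$ inherits from $S^4$ is non-bounding on the first circle and bounding on the two circle factors of $T^2$.

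The manifold $V=J^{-1}(S)$ has boundary $S\sqcup S'\sqcup T^3$. The virtual bundle $T(X\times I)-J^*TX$ has $w_2=0$, since this can be checked on $X\times0$. Give it a spin structure. Over $V$, the bundle $J^*TX$ has a spin structure pulled back from $S$. Together these give a spin structure on $V$.

Spin structures on bundles over $S^4$ are unique. So the structure on $T^3\subset\partial V$ differs from the one inherited from $S^4$ by the class $d\in H^1(T^3;\Z/2)$ that compares two spin structures on $\alpha^*TX|_{T^3}$: the constant one, and the one that extends over $S^4$. The class $d$ is pulled back from the analogous class for $\omega$ on $T^2$. The circle factors of $T^2$ bound disks that $\omega$ maps to $a$ and $b$, so on these circles $d$ takes the values $w(a)=1$ and $w(b)=1$.

Thus $T^3\subset\partial V$ has the spin structure that is non-bounding on all three circles. With this structure, $T^3$ bounds a spin manifold of signature $\pm8$, namely the complement of a regular fiber in the rational elliptic surface \cite[Chapter V]{Ki}. Attach this manifold and two 4-balls to $V$. By Lemma~\ref{lem:sign}, the result is a closed smooth spin 4-manifold of signature $\pm8$. This contradicts Rokhlin's theorem.
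\end{proof}

We now pass from homotopy theory to geometry. We use surgery theory \cite{W2} only in dimensions five and six. We also use Cappell's theorem \cite{C1,C2} that, for groups $\Gamma_1,\Gamma_2$ with no element of order two, there is an exact sequence
\[
L_n^s(\Gamma_1)\oplus L_n^s(\Gamma_2)\to L^s_n(\Gamma_1*\Gamma_2)\to L_{n-1}(1).
\]
Since $L_5(1)=0$ and $L_6^s(\Z)=L_6(1)$, it follows that $\bigoplus_vL_6^s(G_v)\to L_6^s(\pi)$ is onto when $\pi$ has no element of order two. For any $\pi$, the retractions $\pi\to G_v$ show that the maps $\bigoplus_vL^s_5(G_v)\to L_5^s(\pi)$ and $\bigoplus_v\Wh(G_v)\to\Wh(\pi)$ are injective.

\begin{proposition}\label{prop:surgery}
Suppose that $\pi$ has no element of order two. If some split equivalence $h\colon(X,S')\to(X,S)$ is homotopic to the identity, then $S$ and $S'$ are concordant.
\end{proposition}

\begin{proof}
The Whitehead torsion of $h$ is zero, and it is the sum of the images of the torsions of the maps $h_v\colon Z_v'\to Z_v$ between the sides. So each $h_v$ is simple.

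Let $J$ be a homotopy from $\id$ to $h$, transverse to $S$. Its track $F\colon X\times I\to X\times I$ is a simple homotopy equivalence, which we regard as a degree one normal map. It restricts to a degree one normal map $V=J^{-1}(S)\to S\times I$ that is a diffeomorphism on the boundary. Up to normal bordism rel boundary, such maps are classified by
\[
[(S^3\times I)/\partial,\,G/O]\cong\pi_4(G/O)\cong\Z,
\]
and this group is detected by the signature. By Lemma~\ref{lem:sign}, $V\to S\times I$ is normally bordant rel boundary to a diffeomorphism $C\to S\times I$.

Thicken this bordism and attach it to $(X\times I)\times[0,1]$ along a neighborhood of $V\times1$. We obtain a normal bordism $N$, rel boundary, from $F$ to a map $g\colon W\to X\times I$ with $g^{-1}(S\times I)=C$. Here $\partial W=\partial(X\times I)$ and $\partial C=S\times0\cup S'\times1$.

Cutting along $C$ gives degree one normal maps $g_v\colon W_v\to Z_v\times I$ that are simple homotopy equivalences on the boundary. The images of their surgery obstructions in $L_5^s(\pi)$ sum to the obstruction of $g$. That obstruction is zero, because $g$ is normally bordant to $F$. By injectivity, each $g_v$ has zero obstruction. After surgeries in the interiors of the $W_v$, whose traces we add to $N$, each $g_v$ is a simple homotopy equivalence. Hence so is $g$.

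Now $N$ has a surgery obstruction $\theta\in L_6^s(\pi)$. Choose $\theta_v\in L_6^s(G_v)$ whose images sum to $-\theta$. As $\dim W_v=5$, Wall's realization theorem gives normal bordisms rel boundary, with obstructions $\theta_v$, from the $g_v$ to new simple homotopy equivalences. Adding these to $N$ leaves $C$ unchanged and makes the obstruction of $N$ zero.

Surgery on $N$ now produces a 6-dimensional $s$-cobordism rel boundary from $X\times I$ to $W$. So there is a diffeomorphism $W\to X\times I$ that is the identity on the boundary. The image of $C$ is a concordance from $S$ to $S'$.
\end{proof}

\section{Constructing stable isotopies}\label{sec:stable}

\begin{lemma}\label{lem:scob}
A concordance $C$ from $S$ to $S'$ cuts $X\times I$ into $s$-cobordisms $W_v$, rel boundary, from the sides of $S$ to the sides of $S'$.
\end{lemma}

\begin{proof}
By counting intersections with loops, $C$ separates if and only if $S$ does, and likewise for $S'$. So each piece $W_v$ contains one side $Z_v$ of $S$ and one side of $S'$. The isomorphism $\pi_1(X\times0)\to\pi_1(X\times I)$ is the free product of the maps $G_v\to\pi_1(W_v)$, together with the identity of $\Z$ in the nonseparating case. Hence each of these maps is an isomorphism. By excision,
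\[
0=H_*(X\times I,X\times0;\Z\pi)=\bigoplus_v\Z\pi\otimes_{\Z G_v}H_*(W_v,Z_v;\Z G_v),
\]
so each $Z_v\to W_v$ is a homotopy equivalence. Their torsions sum to zero in $\Wh(\pi)$, so each is zero. The same argument applies at the other end.
\end{proof}

A \emph{pseudo-isotopy} of a compact oriented 4-manifold $M$ is a diffeomorphism $F$ of $M\times I$ that is the identity on $M\times0\cup\partial M\times I$. It has a Hatcher--Wagoner invariant $\Sigma(F)\in\Wh_2(\pi_1M)$, which is additive under composition and natural under extension by the identity \cite{HW}. We need four results.
\begin{enumerate}
\item (Quinn \cite{Q}.) Let $W$ be a 5-dimensional $s$-cobordism with a product structure on its boundary cobordism. This structure extends over $W$ after summing with enough copies of $S^2\times S^2\times I$ along an arc joining the two ends.
\item (Singh \cite[Theorem E]{Si}.) Every element of $\Wh_2(\pi_1M)$ is $\Sigma(F)$ for a pseudo-isotopy $F$ of $M\#k(S^2\times S^2)$, for some $k$.
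\item (Gabai \cite[Theorem 0.3]{G}.) If $\Sigma(F)=0$, then $F|_{M\times1}$ is isotopic to a diffeomorphism $f$ that is the identity on some disjoint 4-balls and has the following property. After summing with $S^2\times S^2$ in each ball, the extension of $f$ by the identity is isotopic to the identity.
\item (Waldhausen \cite{Wa}.) For all groups $\Gamma_1,\Gamma_2$, the map $K_2(\Z\Gamma_1)\oplus K_2(\Z\Gamma_2)\to K_2(\Z[\Gamma_1*\Gamma_2])$ is onto.
\end{enumerate}
The group $\Wh_2(\Gamma)$ is a natural quotient of $K_2(\Z\Gamma)$, and $\Wh_2(\Z)=0$ \cite{HW}. So (4) implies that $\bigoplus_v\Wh_2(G_v)\to\Wh_2(\pi)$ is onto.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Suppose that $S$ and $S'$ are concordant in $X\#(S^2\times S^2)$, where the sum is formed in a ball $B$ disjoint from both. Give $X\times I$ a cancelling pair of 2- and 3-handles inside $B\times I$, so that its middle level is $X\#(S^2\times S^2)$. Place the concordance in a collar of the middle level, and extend it vertically. This gives a concordance in $X\times I$. By induction on the number of moves, stably isotopic spheres are concordant.

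Conversely, let $C$ be a concordance from $S$ to $S'$. In each piece $W_v$ of its complement, choose two disjoint arcs from $X\times0$ to $X\times1$. If their upper endpoints are allowed to move, the arcs are homotopic to vertical arcs, and hence isotopic to them by general position. So after an ambient isotopy, which changes $S'$ by an isotopy, each $W_v$ contains two disjoint vertical tubes $B_v\times I$ and $B'_v\times I$.

By Lemma~\ref{lem:scob}, the complement of the interior of $B_v\times I$ in $W_v$ is an $s$-cobordism. Apply (1) to it, summing along $B_v'\times I$. This has the effect of stabilizing $X$ in the balls $B'_v$, and we continue to write $X$ and $Z_v$ for the stabilized manifolds. The product structures fit together to give a pseudo-isotopy $F$ of $X$ that carries $S\times I$ to $C$ and is the identity on each $B_v\times I$.

Choose $x_v\in\Wh_2(G_v)$ whose images sum to $-\Sigma(F)$. Stabilize further inside the balls $B_v$, and extend $F$ by the identity. This does not change $\Sigma(F)$. By (2), after enough stabilizations there are pseudo-isotopies $F_v$ of the $Z_v$ with $\Sigma(F_v)=x_v$. Together they form a pseudo-isotopy $F'$ of $X$ that fixes $S\times I$. Then $\Sigma(FF')=0$, and $FF'|_{X\times1}$ carries $S$ to $S'$.

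Let $f$ be the diffeomorphism that (3) provides for $FF'$. Isotope $S'$ to $f(S)$. We may shrink the balls in (3) so that they miss $S$, and then they also miss $f(S)$. After stabilizing in these balls, $f(S)$ is isotopic to $S$.
\end{proof}

All the ingredients of the main theorem are now in place.

\begin{mainthm}
Suppose that $\pi$ has no element of order two. If $S$ is not exceptional, then a 3-sphere $S'$ is homotopic to $S$ if and only if it is concordant to $S$, if and only if it is stably isotopic to $S$. If $S$ is exceptional with even side $Z_0$, then the spheres homotopic to $S$ fall into at most $|H_1(Z_0;\Z/2)|$ classes under concordance or stable isotopy.
\end{mainthm}

\begin{proof}
Concordant spheres are homotopic, and concordance agrees with stable isotopy by Theorem~\ref{thm:stable}. So let $S'$ be homotopic to $S$. We first treat degenerate spheres, none of which is exceptional.

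Suppose $S$ satisfies (D1). Then $S'$ is null-homotopic, so it also satisfies (D1) by Lemma~\ref{lem:pi3}(a). Any two 4-balls in $X$ are isotopic as submanifolds. It is therefore enough to show that a sphere bounding a contractible manifold $\Delta$ is concordant to the boundary of a 4-ball $B\subset\operatorname{int}\Delta$. Let $\Delta_1$ be $\Delta$ with an external collar. Both $\Delta_1\setminus\operatorname{int}\Delta$ and $\Delta_1\setminus\operatorname{int}B$ are homotopy equivalent rel boundary to $S^3\times I$. So there is a split equivalence $(X,\partial\Delta)\to(X,\partial B)$ that preserves $\Delta_1$ and is the identity outside it. It is homotopic to the identity because $\Delta_1$ is contractible, and Proposition~\ref{prop:surgery} applies.

Suppose $S$ satisfies (D2), so that $S'$ does too. The spheres are homologous. Hence, for the same generator $t$ of $\pi$, the chambers of $S$ and $S'$ have oriented boundaries of the form $t\wt S-\wt S$ and $t\wt S'-\wt S'$. So $\wt\varphi$ carries the boundary of a chamber $Y'$ to the boundary of a chamber $Y$. Both chambers are deformation retracts of $\wt X\simeq S^3$. Thus $\varphi$ is homotopic to a split equivalence, and Proposition~\ref{prop:surgery} applies again.

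Now suppose $S$ is nondegenerate. Proposition~\ref{prop:compress} gives a split equivalence $(X,S')\to(X,S)$ homotopic to $\id+\alpha$. If $S$ is not exceptional, then $\alpha$ is zero in $Q$. Indeed, $Q=0$ in cases (a) and (c) of Lemma~\ref{lem:Q}. In case (b), a nonzero image would allow us to take $\alpha=[a,b]\eta$ by \eqref{eq:Q}, contrary to Lemma~\ref{lem:rokhlin}. So by \eqref{eq:Q} we may take $\alpha=0$, and $S'$ is concordant to $S$ by Proposition~\ref{prop:surgery}.

Finally, let $S$ be exceptional, and choose a class $\alpha$ for each sphere homotopic to $S$. Suppose the classes for $S'$ and $S''$ agree in $Q$. By \eqref{eq:Q}, there are homotopic split equivalences $(X,S')\to(X,S)$ and $(X,S'')\to(X,S)$. Composing the first with an inverse of the second gives a split equivalence $(X,S')\to(X,S'')$ homotopic to the identity. So $S'$ and $S''$ are concordant. The bound follows from Lemma~\ref{lem:Q}(c).
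\end{proof}

\section{Splitting spheres and non-concordant spheres}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:unlink}]
The exterior $X$ is spin and $\pi$ is free. By Theorem~\ref{thm:main}, we must show that the subgroups $A_i$ classify splitting spheres up to homotopy. Splitting spheres are nondegenerate, so the $A_i$ are homotopy invariants by Lemma~\ref{lem:tree}.

The two complementary regions of a 3-sphere in $S^4$ are contractible. So each side of a splitting sphere has the same $\pi_1$ and $\pi_2$ as the exterior of the corresponding unknotted surface. In particular its fundamental group is $\Z$, generated by a meridian, and each chamber contains exactly one component of $\partial\wt X$.

We may thus label the vertices of the tree by the components of $\partial\wt X$. The labelled tree does not depend on the splitting sphere. To see this, translate $\partial_2$ so that it is adjacent to $\partial_1$ for the sphere $S$. Then $\pi=\langle x\rangle*\langle y\rangle$, where the factors are the stabilizers of $\partial_1$ and $\partial_2$. If $\partial_1$ is adjacent to $g\partial_2$ for $S'$, then $x$ and $gyg^{-1}$ generate $\pi$. Considering reduced words gives $g\in\langle x\rangle\langle y\rangle$. Hence $\partial_1$ is adjacent to $\partial_2$ for $S'$ as well.

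Suppose $A_i(S)=A_i(S')$ for $i=1,2$. Let $D,D'$ be corresponding half-spaces, bounded by lifts $\wt S,\wt S'$. Then $P_D=P_{D'}$. The two half-spaces contain the same components of $\partial\wt X$, and every point of $\wt X$ is within a bounded distance of $\partial\wt X$. So they agree outside a compact set. Therefore $\delta=[\wt S]-[\wt S']\in\pi_3(\wt X)$ is null-homologous. By Whitehead's exact sequence, $\delta$ lies in the subgroup $\Gamma(\pi_2(X))\subset\pi_3(\wt X)$, where $\Gamma$ is Whitehead's quadratic functor.

The exterior of an unknotted surface is homotopy equivalent to a wedge of a circle and some 2-spheres, so its $\pi_2$ is a free $\Z[t^{\pm1}]$-module. Its boundary is acyclic over $\mathbb{Q}(t)$, so its equivariant intersection form is nondegenerate. It follows that $\pi_2(X)$ is free abelian and that the intersection form on $H_2(\wt X)$ is nondegenerate. In particular, $\Gamma(\pi_2(X))$ embeds in $\pi_2(X)\otimes\pi_2(X)$.

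Attach 4-cells $e,e'$ to $\wt X$ along $\wt S,\wt S'$, and consider the finite cycle $z=(D-e)-(D'-e')$. Whitehead's boundary map $H_4\to\Gamma(\pi_2)\subset\pi_2\otimes\pi_2$ sends $z$ to $\pm\delta$, and this map is the reduced diagonal. So for $c\in H_2(\wt X)$, pairing one tensor factor of $\delta$ with $c$ gives
\[
\pm\,\mathrm{PD}(c)\cap z=\pm(P_Dc-P_{D'}c)=0.
\]
By nondegeneracy $\delta=0$, so $S$ and $S'$ are homotopic. When $m=n=0$ we have $\pi_2(X)=0$, which gives the last statement.
\end{proof}

The first of our counterexamples comes from the failure of the light bulb theorem in the presence of 2-torsion, which was discovered by Schwartz \cite{Sc}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $X=M\#(S^2\times S^2)$, where $M$ is a spin 2-handlebody with the given group $\pi$. Let $R$ and $R^*$ be the two factor spheres. Let $\mathcal T$ be the $\Z/2$-vector space whose basis is the set of elements of order two in $\pi$.

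We recall the Freedman--Quinn invariant from Schneiderman--Teichner \cite{ST}. Counting double points with nontrivial group elements for maps $S^3\to X\times\mathbb{R}^2$ defines a homomorphism $\mu_3\colon\pi_3(X)\to\mathcal T$. The same count for the track in $X\times I\times\mathbb{R}$ of a based homotopy between embedded 2-spheres defines their invariant $\mathrm{fq}\in\mathcal T/\mu_3(\pi_3X)$. By \cite[Theorem 1.1 and Section 1.1]{ST}, for each $t\in\mathcal T$ there is an embedded sphere $R_t$ that meets $R^*$ transversely in one point and is based homotopic to $R$ at that point, with $\mathrm{fq}(R_s,R_t)=s+t$.

Here $\mu_3=0$. Indeed $\wt X$ is homotopy equivalent to a wedge of 2-spheres, so $\pi_3(X)$ is generated by classes $a\eta$. Each of these lies in the simply connected neighborhood of an embedded 2-sphere in $X\times\mathbb{R}^2$.

Let $N_t$ be a regular neighborhood of $R_t\cup R^*$, and let $S_t=\partial N_t$. Each $N_t$ is a punctured $S^2\times S^2$, and the inclusions $N_t\to X$ are all homotopic. So the 3-spheres $S_t$ are homotopic.

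Suppose $S_s$ and $S_t$ are concordant. By Lemma~\ref{lem:scob}, the complementary piece $W$ that misses $\partial X\times I$ is a simply connected $h$-cobordism from $N_s$ to $N_t$. In $W$, the sphere $R_s$ is homotopic to an integral combination of $R_t$ and $R^*$. The classes $[R]$ and $[R^*]$ are a basis of a free $\Z\pi$-submodule of $\pi_2(X)$. So this combination is $R_t$, and the track of the basepoint is trivial in $\pi$. We can therefore compute $\mathrm{fq}(R_s,R_t)$ inside the simply connected manifold $W\times\mathbb{R}$. It vanishes, so $s=t$.
\end{proof}

The second counterexample uses Rokhlin's theorem in an infinite cyclic cover, in the manner of Cappell--Shaneson \cite{CS}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $M=\CP^2\#\overline{\CP}{}^2\#K3$ and $X=M\#(S^1\times S^3)$, so that $\pi_2(X)=H_2(M)\otimes\Z[t^{\pm1}]$. Let $\Lambda\subset H_2(K3)$ be a $-E_8$ summand. The manifold $M$ is diffeomorphic to $4\CP^2\#20\overline{\CP}{}^2$ \cite{Mo}, and every automorphism of its intersection form is induced by a diffeomorphism \cite{W1}. The unimodular form $H_2(\CP^2)\oplus\Lambda$ and its orthogonal complement are both odd and indefinite, and hence diagonal. So $M=M_1\#M_2$ with $H_2(M_1)=H_2(\CP^2)\oplus\Lambda$.

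Slide the summand $M_1$ of $X$ once around the loop $t$, and then slide the summand $\CP^2$ around $t^{-1}$. The resulting diffeomorphism $f$ has a lift $\wt f$ that commutes with $t$, multiplies $\Lambda$ by $t$, and fixes the orthogonal complement $\Lambda^\perp\subset H_2(M)$. Let $S$ be the sphere in the statement. It bounds a punctured $\CP^2\#\overline{\CP}{}^2$, which is homotopy equivalent to $S^2\vee S^2$ and whose homology lies in $\Lambda^\perp$. On this submanifold $f$ is homotopic to the inclusion. So $f(S)$ is homotopic to $S$.

Suppose $S$ and $f(S)$ are concordant. By Lemma~\ref{lem:scob}, one complementary piece $W_1$ is simply connected and the other piece $W_0$ is spin. Let $S_0=\{\mathrm{pt}\}\times S^3$. The generator of $H^1(X\times I)$ is represented by a map to $S^1$ that is constant on $W_1$, and that has a regular value whose preimages in the two ends are $S_0$ and $f(S_0)$. The full preimage is a spin 4-manifold $V\subset W_0$ whose boundary is two 3-spheres. By Rokhlin's theorem, $\sigma(V)\equiv0\pmod{16}$.

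On the other hand, $V$ lifts to a hypersurface in $\wt X\times I$ that separates the two ends and runs from a lift $\wt S_0$ to $t^j\wt f(\wt S_0)$, for some $j$. For a suitable choice of $\wt S_0$, the second homology groups to the right of these two spheres are
\[
\bigoplus_{i\ge0}t^iH_2(M)\qquad\text{and}\qquad\bigoplus_{i\ge j}t^i\Lambda^\perp\oplus\bigoplus_{i\ge j+1}t^i\Lambda.
\]
The argument for \eqref{eq:sign} applies to this hypersurface, and gives
\[
\sigma(V)=\pm\big(j\sigma(M)+\sigma(\Lambda)\big)=\mp(16j+8).
\]
This is a contradiction.
\end{proof}

\begin{remark}
In this example $H_1(Z_0;\Z/2)=\Z/2$. So the homotopy class of $S$ contains exactly two concordance classes, and the bound in Theorem~\ref{thm:main} is attained.
\end{remark}

\end{document}
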